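# Circumradius estimates for convex domains in Alexandrov spaces and in model spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp upper bound for the circumradius of a λ-convex disk of given perimeter with curvature bounded below. The bound is attained by cones and equals the circumradius of the lune of *twice* that perimeter, which disproves a conjecture of Drach. We also show that the expected answer is correct in spherical and hyperbolic spaces of every dimension. There, spindles minimize all quermassintegrals for a given circumradius, and lenses maximize them for a given inradius.

## Introduction and statement of the main results

How large can the circumscribed ball of a strictly convex domain be when the size of its boundary is prescribed? Drach [7] proved that, among λ-convex disks of given perimeter in two-dimensional Alexandrov spaces of curvature bounded below, the lune has the smallest inradius. He conjectured that the lune also has the largest circumradius, as it does in the model planes, and asked about higher dimensions.

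Much of the higher-dimensional picture is now known. In $\mathbb R^n$, Bezdek [4] showed that the lens has the largest volume for a given inradius and the spindle has the smallest volume for a given circumradius. He conjectured the same for all intrinsic volumes. Drach and Tatarko proved the inradius statement for surface area in all model spaces [8], and both statements for Euclidean mean width [9]. They also solved the reverse isoperimetric problem in all model spaces [10]. These results do not cover the circumradius problem in curved spaces, which is our main subject.

Fix $\kappa\in\mathbb R$ and $\lambda>0$, and put $\mu=\kappa+\lambda^2$. Let $\operatorname{sn}_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$, $y'(0)=1$. Set $\operatorname{cs}_\kappa=\operatorname{sn}_\kappa'$ and $\operatorname{md}_\kappa t=\int_0^t\operatorname{sn}_\kappa$. We omit the index when it is $\kappa$. Define

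$$F=\operatorname{sn}-\lambda\operatorname{md},\qquad f=F'=\operatorname{cs}-\lambda\operatorname{sn},\qquad g=-f'=\lambda+\kappa F .$$

Let $r_0\in(0,\infty]$ be the first positive zero of $fg$.

A *λ-ball* in the model space $M^n(\kappa)$ is the closed convex region bounded by a complete totally umbilical hypersurface of curvature $\lambda$. If $\mu>0$, it is a metric ball of radius $r_0$ and $f(r_0)=0$. If $\mu\le0$, it is unbounded and $f>0$ on $[0,\infty)$.

**Definition 1** (λ-convex space). Let $X$ be a compact Alexandrov space of curvature $\ge\kappa$ and finite dimension $n\ge2$, with nonempty boundary. Put $d=\operatorname{dist}(\cdot,\partial X)$. We call $X$ *λ-convex* if $d\le r_0$ in the case $\mu>0$, and if $u=F\circ d$ satisfies

$$u''+\kappa u\le-\lambda \tag{1}$$

in the sense of distributions along every unit-speed shortest path.

Inside a λ-ball, (1) is an equality. By Hessian comparison, the definition covers compact Riemannian manifolds of sectional curvature $\ge\kappa$ whose boundary has principal curvatures $\ge\lambda$. Alexander and Bishop [2] derived this type of concavity in Alexandrov spaces from a lower bound on the extrinsic curvature of the boundary. In [7], λ-convexity is defined through the swerve of the boundary. Our counterexamples satisfy both definitions.

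As in [7], the *circumradius* of $X$ is

$$R(X)=\min_{p\in X}\max_{x\in\partial X}|px|.$$

Put $s_0=\pi/(2\sqrt\mu)$ if $\mu>0$, and $s_0=\infty$ otherwise. Let $R_\lambda(s)$ be the least nonnegative solution of

$$\operatorname{sn}_\kappa R_\lambda(s)=\operatorname{sn}_\mu\bigl(\min\{s,s_0\}\bigr).$$

For $s\le s_0$, an arc of curvature $\lambda$ and length $2s$ in $M^2(\kappa)$ has chord $2R_\lambda(s)$. A *lune*, that is, a compact convex domain bounded by two such arcs, therefore has circumradius $R_\lambda(L/4)$ when its perimeter is $L$.

**Theorem 1** (Circumradius comparison in Alexandrov spaces). *Let $X$ be λ-convex. Suppose some point of $\partial X$ can be joined to every point of $\partial X$ by a path in $\partial X$ of length at most $\vartheta$. Then*

$$R(X)\le R_\lambda(\vartheta).$$

*In particular, if $X$ is a disk of perimeter $L$, then*

$$R(X)\le R_\lambda(L/2). \tag{2}$$

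*For every finite $L\in(0,4s_0]$, equality in (2) is attained by a disk with smooth boundary of constant geodesic curvature $\lambda$.*

For example, if $\kappa=0$ and $L\le\pi/\lambda$, the largest circumradius is $\lambda^{-1}\sin(\lambda L/2)$, while that of the lune is $\lambda^{-1}\sin(\lambda L/4)$. In general $R_\lambda(L/2)>R_\lambda(L/4)$ for $0<L<4s_0$. Thus the circumradius conjecture of [7] fails for all $\kappa$ and $\lambda$, and for every perimeter except that of a full circle.

We turn to model spaces. A *λ-convex body* in $M^n(\kappa)$ is a compact intersection of λ-balls with nonempty interior. For $0\le k\le n-1$, its *quermassintegral* $W_k$ is the invariant measure of the set of complete totally geodesic $k$-planes that meet it [13]. Up to normalization, $W_0$ is volume and $W_1$ is surface area.

**Definition 2** (Spindle and lens). A *spindle* is obtained by rotating a lune about the geodesic through its corners. A *lens* is obtained by rotating a lune about its other axis of symmetry.

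**Theorem 2** (Quermassintegral comparison in model spaces). *Let $K\subset M^n(\kappa)$ be a λ-convex body, $n\ge2$, and let $0\le k\le n-1$.*

1. *If $S$ is a spindle with the same circumradius as $K$, then $W_k(K)\ge W_k(S)$, with equality only if $K$ is a spindle.*
2. *If $\Lambda$ is a lens with the same inradius as $K$, then $W_k(K)\le W_k(\Lambda)$, with equality only if $K$ is a lens.*

The lens in part 2 exists unless $\mu<0$ and the inradius is at least $r_0$. The proof does not depend on the sign of $\kappa$; for $\kappa=0$ the two statements are those conjectured in [4].

On the unit sphere, a convex body is *λ-concave* if its polar is $1/\lambda$-convex. The polar of a lens is a *sausage*, the convex hull of two equal caps. The case $k=0$ below answers a question from [8], where it was proved for $n=2$.

**Corollary.** *Among λ-concave bodies of given circumradius in $\mathbb S^n$, the sausage is the unique minimizer of $W_k$, for every $0\le k\le n-1$.*

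## Proof of the main results

The proof of Theorem 1 uses two known tools.

The first is Perelman's doubling theorem [11]: the double of a finite-dimensional Alexandrov space of curvature $\ge\kappa$ along its boundary again has curvature $\ge\kappa$.

The second is the theory of gradient curves, which goes back to Sharafutdinov, Perelman and Petrunin; see [3, 12]. A Lipschitz semiconcave function $u$ on a compact Alexandrov space has a gradient satisfying $d_pu(\xi)\le\langle\nabla_pu,\xi\rangle$ for all directions $\xi$. From each point starts a Lipschitz curve $\alpha$, defined for all positive times, with right derivative $\nabla u$. Almost everywhere along it,

$$(u\circ\alpha)'=|\nabla u|^2,\qquad |\alpha x|'\le-\langle\nabla u,\xi\rangle . \tag{3}$$

Here $x\ne\alpha$ is a fixed point and $\xi$ is the direction of a shortest path from $\alpha$ to $x$.

We will also need the following identities, which are checked directly:

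$$F-g\operatorname{md}=f\operatorname{sn},\qquad \Bigl(\frac Fg\Bigr)'=\frac{\lambda f}{g^2},\qquad \Bigl(\frac{\operatorname{sn}}g\Bigr)'=\frac{\lambda}{g^2}, \tag{4}$$

$$F\,(g+\lambda)=1-f^2=\operatorname{sn}\cdot\,(2g-\mu\operatorname{sn}). \tag{5}$$

In the next two lemmas, $X$ is λ-convex.

**Lemma 1.** *Let $p\in X$ and $x\in\partial X$, with $\ell=|px|>0$. If $\xi$ is the direction of a shortest path from $p$ to $x$, then*

$$\operatorname{sn}\ell\cdot d_pu(\xi)\ge g(d(p))\operatorname{md}\ell-F(d(p)).$$

*Proof.* If $\kappa>0$, then $\ell<\pi/\sqrt\kappa$. Otherwise, integrating (1) against $\sin(\sqrt\kappa\,t)$ over $[0,\pi/\sqrt\kappa]$ would contradict $u\ge0$. So Sturm comparison applies along the path and gives

$$0=u(x)\le u(p)\operatorname{cs}\ell+d_pu(\xi)\operatorname{sn}\ell-\lambda\operatorname{md}\ell .$$

Now substitute $\operatorname{cs}=1-\kappa\operatorname{md}$. ∎

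The next lemma is a version of Schur's comparison of arcs and chords.

**Lemma 2.** *Suppose $q$ and $x$ are joined in $\partial X$ by a path of length at most $s\le s_0$. Then $\operatorname{md}_\kappa|qx|\le\operatorname{md}_\mu s$.*

*Proof.* Let $z\in\partial X$ and $\ell=|qz|>0$. Let $y$ lie on a shortest path from $z$ to $q$, at distance $\delta$ from $z$. Lemma 1 with $p=z$ gives

$$d(y)\ge\delta\sin\theta-o(\delta),\qquad \sin\theta:=\lambda\,\frac{\operatorname{sn}(\ell/2)}{\operatorname{cs}(\ell/2)},\qquad \theta\in(0,\pi/2].$$

The angle $\theta$ exists because $d$ is 1-Lipschitz.

Let $\bar y$ be the mirror image of $y$ in the double of $X$. Since $|y\bar y|=2d(y)$, the comparison angle $\tilde\angle yz\bar y$ is at least $2\theta-o(1)$ as $\delta\to0$. For any other point $z'\in\partial X$, the comparison angles $\tilde\angle yzz'$ and $\tilde\angle\bar yzz'$ are equal. These three angles sum to at most $2\pi$, so

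$$\tilde\angle yzz'\le\pi-\theta+o(1),$$

uniformly in $z'$. Use $|qz'|\le|qy|+|yz'|$, let $z'\to z$, and then let $\delta\to0$. This gives

$$\limsup_{z'\to z}\frac{|qz'|-|qz|}{|zz'|}\le\cos\theta .$$

Along a unit-speed boundary path starting at $q$, the Lipschitz function $w=\operatorname{sn}(\ell/2)$ therefore satisfies

$$w'\le\tfrac12\operatorname{cs}(\ell/2)\cos\theta=\tfrac12\sqrt{1-\mu w^2}$$

almost everywhere, with $w(0)=0$. Hence $w\le\operatorname{sn}_\mu(s/2)$ at $x$. The identity $\operatorname{md}t=2\operatorname{sn}^2(t/2)$, valid for either index, finishes the proof. ∎

*Proof of Theorem 1.* **A)** We first try an incenter. Let $p$ be a point where $d$ attains its maximum $\rho$, and suppose $g(\rho)>0$. Then $d_pu\le0$, and Lemma 1 gives

$$\operatorname{md}|px|\le \frac{F(\rho)}{g(\rho)}\qquad\text{for all }x\in\partial X. \tag{6}$$

(Related estimates for Riemannian domains appear in [6].) If $\mu>0$, then by (4) the right side of (6) is at most $F(r_0)/g(r_0)=\operatorname{md}r_0$. Since $r_0=R_\lambda(s_0)$, this settles the case $\vartheta\ge s_0$.

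Assume from now on that $\vartheta<s_0$. On $[0,r_0)$ the function $\eta=\operatorname{sn}/g$ increases from $0$ to $1/\mu=\operatorname{md}_\mu s_0$ if $\mu>0$, and to infinity otherwise. So there is $r<r_0$ with

$$\eta(r)=\operatorname{md}_\mu\vartheta .$$

Define $R$ by $\operatorname{md}R=F(r)/g(r)$. Then $\operatorname{cs}R=\lambda/g(r)>0$, and (5) yields

$$\operatorname{sn}^2R=\frac{F(r)\bigl(g(r)+\lambda\bigr)}{g(r)^2}=\eta(r)\bigl(2-\mu\eta(r)\bigr)=\operatorname{sn}_\mu^2\vartheta .$$

Thus $R=R_\lambda(\vartheta)$. If $\rho\le r$, then (6) and the monotonicity of $F/g$ give $R(X)\le R$.

**B)** Suppose $\rho>r$. Let $q$ be the boundary point in the hypothesis, and let $\alpha$ be the gradient curve of $u$ starting at $q$.

This curve reaches the level $d=r$ in finite time. To see this, choose $r'$ with $r<r'<\min\{\rho,r_0\}$. A shortest path from a point of $\{d\le r\}$ to the set $\{d\ge r'\}$ stays where $g(d)>0$. By (1), $u$ is concave along it. Hence on $\{d\le r\}$,

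$$|\nabla u|\ge\frac{F(r')-F(r)}{\operatorname{diam}X}>0,$$

and the claim follows from (3).

Stop $\alpha$ at the first point $p$ with $d(p)=r$. Fix $x\in\partial X$ and consider the Lipschitz functions

$$t=d\circ\alpha,\qquad m=\operatorname{md}|\alpha x|,\qquad Z=g(t)\,m-F(t),\qquad y=\frac{m-\operatorname{md}t}{f(t)} .$$

Since $|\nabla u|\le f(t)$, the first formula in (3) gives $0\le t'\le f(t)$. The second formula and Lemma 1 give $m'\le-Z$. By (4),

$$Z=f(t)\,g(t)\bigl(y-\eta(t)\bigr).$$

Differentiating $y$, we obtain almost everywhere

$$f(t)\,y'=m'+\frac{t'}{f(t)}\,Z\le-\Bigl(1-\frac{t'}{f(t)}\Bigr)Z .$$

Wherever $y>\eta(r)$, we have $y>\eta(t)$, so $Z>0$ and $y'\le0$. At the starting point, Lemma 2 gives

$$y=\operatorname{md}|qx|\le\operatorname{md}_\mu\vartheta=\eta(r).$$

It follows that $y\le\eta(r)$ along the whole curve. At $p$ this says $Z\le0$, that is,

$$\operatorname{md}|px|\le F(r)/g(r)=\operatorname{md}R .$$

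The point $p$ does not depend on $x$, so $R(X)\le R$. For a disk we may take $\vartheta=L/2$, which gives (2).

**C)** It remains to construct extremal disks. Consider the metric

$$dt^2+\varphi(t)^2d\sigma^2,\qquad 0\le t\le T,\quad \sigma\in\mathbb R/L\mathbb Z,$$

where $\varphi(T)=0$ and the circle $t=T$ is collapsed to an apex.

If $\mu>0$, take $\varphi=f$ and $T=r_0$. The result is a cone of constant curvature $\kappa$ and total angle $L\sqrt\mu\le2\pi$.

If $\mu\le0$, then $\kappa<0$ and $f'(t)>-2\pi/L$ for all large $t$. Choose such a value $T_1\ge R_\lambda(L/2)$ and put $\varphi=f$ on $[0,T_1]$. Continue $\varphi$ as a $C^1$, piecewise smooth function that is concave on $[T_1,T]$ and linear near $T$, with $-2\pi/L<\varphi'(T)<0$.

In both cases we get a disk $X$ of curvature $\ge\kappa$. Its boundary has length $L$ and geodesic curvature $\lambda$, and $d=t$. Away from the apex, the Hessian of $u=F(t)$ has eigenvalues $f'$ and $f\varphi'/\varphi$. The Wronskian $\varphi'f-\varphi f'$ starts at zero and is nonincreasing, so both eigenvalues are at most $f'=-\lambda-\kappa u$. Shortest paths do not pass through the apex unless $X$ is a model disk, in which case $u$ is smooth. Hence (1) holds.

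Let $p\in X$. Let $\Gamma$ be a meridian through $p$, running from the boundary to the apex, and let $x$ be the boundary point opposite to $\Gamma$. Cut $X$ along $\Gamma$ and develop the part where $\varphi=f$ into $M^2(\kappa)$. The boundary becomes an arc of curvature $\lambda$ and length $L$ with midpoint $x$. The two copies of $\Gamma$ lie on the normals at its ends.

If $L/2\le s_0$, reflection in either normal shows that its distance from $x$ is half the chord of an arc of length $L$, namely $R_\lambda(L/2)$. If $L/2>s_0$, the development is a sector of angle greater than $\pi$, and both copies of $\Gamma$ are at distance $r_0=R_\lambda(L/2)$ from $x$. When $\mu\le0$, a path from $x$ that leaves the developed collar has length at least $T_1$.

In all cases $|px|\ge R_\lambda(L/2)$. Since $p$ was arbitrary, equality holds in (2). ∎

**Remark.** The failure of the conjecture is not caused by singularities. The profile $\varphi$ can be smoothed and the apex rounded, keeping the curvature bound and changing all distances arbitrarily little. Also, $X$ embeds isometrically in its double, so the counterexamples are domains in closed surfaces.

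For Theorem 2 we need a lemma about the unit sphere $\mathbb S^{n-1}$, with its uniform probability measure $\nu$. When $\Omega$ is a cap, this is the Voronoi lemma of Bezdek and Schneider [5], also used in [1, 4, 10]. We adapt their argument to star-shaped sets.

**Lemma 3.** *Let $\mathcal T\subset\mathbb S^{n-1}$ be finite, with $0\in\operatorname{conv}\mathcal T$. Let $\Omega$ be a Borel subset of the closed hemisphere centered at $v$, star-shaped about $v$. For a uniformly random $A\in O(n)$,*

$$\mathbb P(A\mathcal T\cap\Omega\ne\varnothing)\ge2\nu(\Omega).$$

*The inequality is strict if $\mathcal T$ has at least three points, and $\Omega$ contains a neighborhood of $v$ and misses a neighborhood of $v^\perp$.*

*Proof.* The Voronoi cell of $e\in\mathcal T$ is star-shaped about $e$. It lies in the hemisphere centered at $e$ because $0\in\operatorname{conv}\mathcal T$. Let $a_e(\theta)$ be the fraction of the sphere of radius $\theta$ about $e$ that lies in this cell, and put $a=\sum_e a_e$. Then $a$ is nonincreasing and vanishes beyond $\pi/2$.

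The point of $A\mathcal T$ nearest to $v$ is almost surely unique. Its law is invariant under the stabilizer of $v$ and has density $a(\theta)$ with respect to $\nu$, where $\theta$ is the distance from $v$. In particular, the mean of $a$ over the hemisphere is $2$.

Let $b(\theta)$ be the fraction of the sphere of radius $\theta$ about $v$ that lies in $\Omega$. This function is also nonincreasing. Chebyshev's integral inequality on the hemisphere gives

$$\mathbb P(A\mathcal T\cap\Omega\ne\varnothing)\ge\int ab\,d\nu\ge2\int b\,d\nu=2\nu(\Omega).$$

Under the additional assumptions, $a\ge3$ and $b=1$ near $\theta=0$, while $a\le2$ and $b=0$ near $\theta=\pi/2$. Chebyshev's inequality is then strict. ∎

*Proof of Theorem 2.* Let $o$ be the circumcenter of $K$ in part 1, and an incenter in part 2. In either case, the first variation formula shows that the directions from $o$ to the contact points contain $0$ in their convex hull. Choose a finite set $\mathcal T$ of these directions with the same property.

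Let $r$ and $R$ be the inradius and circumradius of the lune that generates the comparison body. If $\mu>0$ and $r=r_0$, then $K$ is a ball. In part 2 this is immediate, and in part 1 it follows from the first paragraph of A) below. Otherwise $r<r_0$.

Write $(s,\omega)$ for the point $\exp_o(s\omega)$. Suppose $o$ lies at depth $\rho$ in a λ-ball, with nearest boundary point in direction $e$. Since (1) is an equality in that ball,

$$u(s,\omega)=F(\rho)\operatorname{cs}s-f(\rho)\langle\omega,e\rangle\operatorname{sn}s-\lambda\operatorname{md}s \tag{7}$$

inside it. At a corner of the lune, this gives $F(r)\operatorname{cs}R=\lambda\operatorname{md}R$. For $r<r_0$, the function

$$h(s)=\frac{F(r)\operatorname{cs}s-\lambda\operatorname{md}s}{f(r)\operatorname{sn}s}$$

is strictly decreasing on $(0,R]$, with $h(r)=1$ and $h(R)=0$. The spindle and the lens with center $o$ and axis $e$ are

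$$S_e=\{s\le R,\ \sin\angle(\omega,e)\le h(s)\},\qquad \Lambda_e=\{s\le R,\ |\langle\omega,e\rangle|\le h(s)\}.$$

Let $O(n)$ act by isometries fixing $o$. By invariance of the measure on $k$-planes,

$$W_k(K)=\int\mathbb P(AK\cap E\ne\varnothing)\,dE. \tag{8}$$

We compare the integrands plane by plane. In both parts $K$ lies in the ball $B(o,R)$; for part 2 this is shown in B). So, up to a null set, only planes $E$ at distance $t\in(0,R)$ from $o$ matter. Note that $R<\pi/(2\sqrt\kappa)$ if $\kappa>0$.

Let $(t,v)$ be the point of $E$ nearest to $o$. Every point $(s,\omega)\in E$ with $s\le R$ has $\langle\omega,v\rangle>0$, and:

- **(i)** for each $\omega'$ on the arc from $v$ to $\omega$, the plane $E$ contains a point $(s',\omega')$ with $s'\le s$;
- **(ii)** $E$ contains $(s,\omega^*)$, where $\omega^*=2\langle\omega,v\rangle v-\omega$.

For (i), follow the segment from $(t,v)$ to $(s,\omega)$. For (ii), reflect $E$ in the point $(t,v)$.

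Below, $e$ ranges over the hemisphere $\langle e,v\rangle\ge0$.

**A)** Consider the circumradius. Let $B\supset K$ be a λ-ball in which $o$ has depth $\rho$. The function (7) is nonnegative at all the contact points. Average these inequalities with weights for which the directions in $\mathcal T$ sum to zero. We get

$$F(\rho)\operatorname{cs}R\ge\lambda\operatorname{md}R=F(r)\operatorname{cs}R,$$

so $\rho\ge r$. Hence $K\supset B(o,r)$.

A λ-convex body contains every shortest arc of curvature $\lambda$ between two of its points [8, §2.2]. For $e_0\in\mathcal T$, apply this to the points $(R,e_0)$ and $(r,w)$, where $w\perp e_0$. By convexity, $K$ contains the half-spindle

$$H_{e_0}=S_{e_0}\cap\{\langle\omega,e_0\rangle\ge0\}.$$

Let $\Omega=\{e: E\cap S_e\ne\varnothing\}$. If $e\in\Omega$, then $E$ meets $H_e$. Indeed, if $(s,\omega)\in E\cap S_e$ and $\langle\omega,e\rangle<0$, then $\langle\omega^*,e\rangle\ge|\langle\omega,e\rangle|$, and (ii) applies.

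Next, $\Omega$ is star-shaped about $v$. Let $(s,\omega)\in E\cap H_e$, and let $e'=\beta_1v+\beta_2e$ be a unit vector with $\beta_1,\beta_2\ge0$. Then $\beta_2\le1$. For the convex cone $C$ spanned by $v$ and $\omega$, we have

$$\operatorname{dist}(e',C)\le\beta_2\operatorname{dist}(e,C)\le\sin\angle(\omega,e)\le h(s).$$

So some $\omega'$ on the arc from $v$ to $\omega$ satisfies $\sin\angle(\omega',e')\le h(s)$. By (i) and the monotonicity of $h$, the plane $E$ meets $S_{e'}$.

Lemma 3 now gives

$$\mathbb P(AK\cap E\ne\varnothing)\ge\mathbb P(A\mathcal T\cap\Omega\ne\varnothing)\ge2\nu(\Omega)=\mathbb P(AS\cap E\ne\varnothing).$$

By (8), $W_k(K)\ge W_k(S)$.

**B)** Consider the inradius. For each $e_0\in\mathcal T$, the body $K$ lies in the λ-ball that touches $B(o,r)$ in direction $e_0$. Every direction $\omega$ has $\langle\omega,e_0\rangle\ge0$ for some $e_0\in\mathcal T$. By (7), the ray in direction $\omega$ therefore leaves $K$ within distance $R$. Thus

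$$K\subset G_{e_0}:=\{s\le R,\ \langle\omega,e_0\rangle\le h(s)\}\qquad\text{for all }e_0\in\mathcal T.$$

The plane $E$ meets $G_e$ if and only if it meets $\Lambda_e$. Indeed, $\Lambda_e\subset G_e$, and a point of $G_e$ with $\langle\omega,e\rangle\ge0$ lies in $\Lambda_e$. If a point of $E\cap G_e$ has $\langle\omega,e\rangle<0$, then (i) provides a point of $E$ with $\langle\omega',e\rangle=0$ and $s'\le R$. That point lies in $\Lambda_e$.

This time let $\Omega=\{e:E\cap\Lambda_e=\varnothing\}$. To see that it is star-shaped, put $e_\theta=v\cos\theta+w\sin\theta$ for a unit vector $w\perp v$. Suppose $(s,\omega)\in E\cap G_{e_{\theta'}}$. By (ii), we may assume $\langle\omega,w\rangle\le0$. Then $\langle\omega,e_\theta\rangle$ is nonincreasing on $[0,\pi/2]$, so this point lies in $G_{e_\theta}$ for all $\theta\in[\theta',\pi/2]$.

Lemma 3 gives

$$\mathbb P(AK\cap E=\varnothing)\ge2\nu(\Omega)=\mathbb P(A\Lambda\cap E=\varnothing).$$

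By (8), $W_k(K)\le W_k(\Lambda)$.

**C)** We turn to the cases of equality. If $\mathcal T$ has two points, they are antipodal. Then $K$ contains the spindle in part 1 and is contained in the lens in part 2. Quermassintegrals are strictly monotone under inclusion of convex bodies, so equality forces the two bodies to coincide.

Suppose $\mathcal T$ has at least three points, and let $r<t<R$. The lens $\Lambda_v$ is supported by the hyperplane perpendicular to its axis at distance $r$ from $o$, so $E$ misses $\Lambda_v$. For $e\perp v$ we have $S_e\subset\Lambda_v$, so $E$ misses $S_e$ too. By compactness, both facts persist under small changes of the axis.

On the other hand, $h(t)>0$. So the point $(t,v)$ lies in $S_e$ for $e$ near $v$, and in $\Lambda_e$ for $e$ near $v^\perp$.

Therefore, in both A) and B), the set $\Omega$ contains a neighborhood of $v$ and misses a neighborhood of $v^\perp$. Lemma 3 is strict on a set of planes of positive measure, and so is the resulting inequality for $W_k$. ∎

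*Proof of the Corollary.* Normalize the measure on each Grassmannian of $\mathbb S^n$ to have total mass one. By the separation theorem, almost every great $k$-sphere meets $K$ if and only if its orthogonal complement misses the polar body $K^*$. Hence

$$W_k(K)=1-W_{n-k-1}(K^*).$$

The circumradius of $K$ and the inradius of $K^*$ sum to $\pi/2$. It remains to apply part 2 of Theorem 2 to $K^*$. ∎

## Concluding remarks and open questions

The inradius and circumradius problems have parallel answers in constant curvature, but different answers under a lower curvature bound alone. We have not classified the equality cases in Theorem 1. For $\mu\le0$ the extremal disk is far from unique, since the profile in part C) of its proof can be chosen freely beyond a collar.

The scope of our methods is limited, because they compare a radius with one other quantity. They do not compare two quermassintegrals with each other. For instance, we do not know the least surface area of a λ-convex body of given mean width in $\mathbb R^3$. They also say nothing about a lower bound on Ricci curvature alone, where (1) survives only as an inequality for the Laplacian.

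Finally, the Euclidean cones attaining (2) for small $L$ have total curvature close to $2\pi$. It would be interesting to know how much total curvature a disk needs before its circumradius can exceed that of the lune of the same perimeter.
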